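\documentclass[11pt,onecolumn]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{A Short Proof of the Cover--Kim Relay Capacity Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cover and Kim proved that a relay channel with input $X$, receiver
output $Y$, relay output $Y_1=f(X,Y)$, and a noiseless relay link of
rate $R_0$ has capacity
\[
C(R_0)=\max_{p(x)}\min\{I(X;Y)+R_0,\; I(X;Y,Y_1)\}.
\]
We give a simpler proof. On such a channel, any relay message $J$ adds
exactly $H(J|Y^k)$ bits to the mutual information of $k$
transmissions. The relay therefore only has to be unpredictable to the
receiver, and one application of Jensen's inequality shows that it can
be. Shannon's point-to-point theorem then supplies the code. The
reduction involves no typical sets, list decoding, source coding, or
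error events. It also covers general alphabets, including the Gaussian
channel.
\end{abstract}

\section{Introduction with a Gaussian Example}
\label{sec:intro}

Let a signal $X$ of power $P$ reach a receiver and a relay as
\[
Y=X+Z,\qquad Y_1=X-Z,
\]
where $Z$ is Gaussian noise of variance $N$. The relay may pass $R_0$
bits per transmission to the receiver. Cover and
Kim~\cite{Cover--Kim2006} found that this raises the capacity from
$C(0)=\frac12\log(1+P/N)$ to $C(0)+R_0$. Why is none of the relay's
rate wasted?

Take $R_0$ to be an integer for the moment, and let the relay send
$R_0$ binary digits from far out in the expansion of its observation:
\[
J=\lfloor 2^tY_1\rfloor \bmod 2^{R_0},\qquad t\text{ large}.
\]
This is the modulo quantizer of Guo, Draper, and
Yu~\cite{Guo--Draper--Yu2026}. We do not ask how a decoder would use
these digits. We regard $(Y,J)$ as the output of an ordinary channel
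and compute its mutual information. Since $Y_1=2X-Y$, the digits are
determined by $(X,Y)$, and so
\[
I(X;Y,J)=I(X;Y)+H(J|Y).
\]
For Gaussian $X$, the variable $Y_1$ has a density given $Y$, so its
remote digits are nearly fair coin flips given $Y$. Hence
$H(J|Y)\to R_0$ as $t\to\infty$, and the mutual information tends to
$C(0)+R_0$.

We used just two properties of $J$: it is determined by $X$ and $Y$
together, and it cannot be predicted from $Y$ alone. A discrete
observation has no remote digits, but a random function of a block of
observations serves the same purpose. This turns the calculation above
into a proof of the general theorem.

\section{Main Result}
\label{sec:main}

The model is that of~\cite{Cover--Kim2006}. A memoryless channel
$p(y,y_1|x)$ delivers $Y$ to the receiver and $Y_1$ to the relay. The
alphabets are finite until Section~\ref{sec:general}, and logarithms
are to base~2. In a code of length $n$ and rate $R$, a message $W$,
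uniform on $\lceil 2^{nR}\rceil$ values, is sent as $X^n(W)$. The relay
forwards a function $J$ of $Y_1^n$ taking at most $2^{nR_0}$ values,
and the receiver estimates $W$ from $(Y^n,J)$. A rate is achievable if
the error probability can be driven to zero as $n\to\infty$, and
$C(R_0)$ is the supremum of the achievable rates.

\begin{theorem}[Cover and Kim~\cite{Cover--Kim2006}]
\label{thm:main}
If $Y_1=f(X,Y)$ for some function $f$, then for every $R_0\ge0$,
\[
C(R_0)=\max_{p(x)}\min\{I(X;Y)+R_0,\; I(X;Y,Y_1)\}.
\]
\end{theorem}

The converse is the usual cut-set argument. For a reliable sequence of
codes, Fano's inequality gives $nR\le I(X^n;Y^n,J)+o(n)$. Let $p(x)$
be the average of the $n$ input marginals. Since the channel is
memoryless and mutual information is concave in the input distribution,
\begin{align*}
I(X^n;Y^n,J)&\le I(X^n;Y^n)+nR_0\le n\bigl(I(X;Y)+R_0\bigr),\\
I(X^n;Y^n,J)&\le I(X^n;Y^n,Y_1^n)\le nI(X;Y,Y_1).
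\end{align*}

For achievability we quote one coding theorem, due to
Shannon~\cite[Theorem~7.7.1]{Cover--Thomas2006}: \emph{on a discrete
memoryless point-to-point channel with any input distribution, every
rate below the mutual information between input and output is
achievable.} This is the case $R_0=0$ of Theorem~\ref{thm:main}, so
every proof must contain it. Everything that concerns the relay is
proved in the next section.

\section{Proof of Achievability (Extract and Forward)}
\label{sec:proof}

Fix $p(x)$ and an integer $k\ge1$. Let $(X^k,Y^k,Y_1^k)$ be i.i.d.\
according to $p(x)p(y,y_1|x)$, and put $L=\lfloor2^{kR_0}\rfloor$.

\medskip
\emph{Reduction to an ordinary channel.} Take any function
$b:\mathcal{Y}_1^k\to\{1,\ldots,L\}$, and let the relay send
$J=b(Y_1^k)$ for each successive block of $k$ transmissions (a last
incomplete block is ignored). This respects the rate $R_0$ and leaves a
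discrete memoryless channel from $X^k$ to $(Y^k,J)$. By Shannon's
theorem, and because $J$ is a function of $(X^k,Y^k)$,
\begin{equation}
\label{eq:reduction}
kC(R_0)\ge I(X^k;Y^k,J)=kI(X;Y)+H(J|Y^k).
\end{equation}

\emph{Choice of the relay function.} Writing $u,u'$ for values of
$Y_1^k$ and $v$ for values of $Y^k$, we have
\[
H(J|Y^k)=-\sum_{u,v}p(u,v)\log\sum_{u':\,b(u')=b(u)}p(u'|v).
\]
Draw $b$ uniformly at random. Each $u'\ne u$ enters the inner sum with
probability $1/L$, so that sum has mean at most $p(u|v)+1/L$. By
Jensen's inequality, on average over $b$, and hence for some $b$,
\begin{equation}
\label{eq:jensen}
H(J|Y^k)\ge-E\log\Bigl(p(Y_1^k|Y^k)+\frac1L\Bigr)
\ge E\min\{\log L,\;-\log p(Y_1^k|Y^k)\}-1.
\end{equation}

\emph{Passage to the limit.} Divided by $k$, the minimum in
\eqref{eq:jensen} lies in $[0,R_0]$, and by the law of large numbers it
tends in probability to $\min\{R_0,H(Y_1|Y)\}$. Letting $k\to\infty$ in
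\eqref{eq:reduction} and \eqref{eq:jensen} therefore gives
\[
C(R_0)\ge I(X;Y)+\min\{R_0,\;H(Y_1|Y)\}.
\]
Since $Y_1=f(X,Y)$, we have $I(X;Y)+H(Y_1|Y)=I(X;Y,Y_1)$. Maximizing
over $p(x)$ completes the proof. \qed

\section{Related Work}
\label{sec:related}

The relay channel goes back to van der
Meulen~\cite{van-der-Meulen1971} and to Cover and El
Gamal~\cite{Cover--El-Gamal1979}. The version with a noiseless link,
now called the primitive relay channel, is surveyed by
Kim~\cite{Kim2007}.

The closest earlier argument is the ``hash-and-forward'' proof of Cover
and Kim~\cite{Cover--Kim2006}; see also~\cite{Kim2008}. The idea of a
random relay function is theirs. They draw it together with a random
codebook and build a special decoder, which lists the codewords typical
with $Y^n$, computes the relay sequence each would produce, and tests
its hash. Three error events are then bounded, and the two terms of the
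capacity formula come from different events. In
Section~\ref{sec:proof} the codebook, the list, the decoder, and the
error events all drop out. The relay function is chosen to make one
entropy large, and both terms come from the single expression
$p(u|v)+1/L$.

The other known route is ``compress-and-forward''
\cite{Cover--El-Gamal1979}, used in~\cite{Cover--Kim2006} both alone
and in combination with hashing. In its textbook
form~\cite[Section~16.7]{El-Gamal--Kim2011}, it gives
\[
C(R_0)\ge\max_{p(x)p(\hat y_1|y_1)}
\min\{I(X;Y)+R_0-I(Y_1;\hat Y_1|X,Y),\; I(X;Y,\hat Y_1)\},
\]
and Theorem~\ref{thm:main} follows on setting $\hat Y_1=Y_1$. The
deduction is short because the work lies in the bound, whose proof uses
covering, binning, and decoding with side information. Liu and
Li~\cite{Liu--Li2024} derive a one-shot compress-and-forward bound from
a general network coding theorem based on Poisson matching. One can
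also specialize compress-and-forward to time sharing between a silent
relay and a lossless one. This needs the Slepian--Wolf
theorem~\cite{Slepian--Wolf1973}, with its own decoder and error
analysis, in addition to Shannon's theorem.

For additive noise there are more direct schemes, namely the flash
helping of Bross, Lapidoth, and
Marti~\cite{Bross--Lapidoth--Marti2020} and the modulo quantization
of~\cite{Guo--Draper--Yu2026}. Both rely on the additive structure.

The two ingredients of our proof are known separately. The chain-rule
expansion in \eqref{eq:reduction}, which for a general channel has the
further term $-H(J|X^k,Y^k)$, is a standard first step in
\emph{converse} proofs for this model
\cite{Zhang1988,Wu--Ozgur2016}. The estimate \eqref{eq:jensen} is a
form of the privacy amplification calculation of Bennett, Brassard,
Cr\'epeau, and Maurer~\cite{Bennett1995} and
Hayashi~\cite{Hayashi2011}. Our contribution is to observe that the
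two together give the \emph{direct} part of Theorem~\ref{thm:main}. We
have not seen the theorem proved in this way.

\section{General Alphabets}
\label{sec:general}

The proof enumerates only the relay's sequences, so it extends easily
to continuous channels. Let the alphabets be standard Borel spaces and
let all maps be measurable. Require each codeword to satisfy
$\sum_{i=1}^n c(x_i)\le nP$, where $c\ge0$ and $P>\inf_x c(x)$. The
choice $c\equiv0$ imposes no constraint.

\begin{theorem}
\label{thm:general}
In this setting, if $Y_1=f(X,Y)$, then
\[
C(R_0)=\sup_{X:\,Ec(X)\le P}\min\{I(X;Y)+R_0,\; I(X;Y,Y_1)\}.
\]
\end{theorem}

We use two standard facts. First, Shannon's theorem holds on such
alphabets for every input distribution with $Ec(X)\le
P$~\cite[Chapter~20]{Polyanskiy--Wu2025}. Second, mutual information is
the supremum of its values under finite quantization of each
variable~\cite[Chapter~4]{Polyanskiy--Wu2025}. In particular,
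$I(X;Y,Y_1)=\sup_q I(X;Y,q(Y_1))$, where $q$ ranges over maps with
finitely many values.

\begin{proof}
The converse is unchanged, since the averaged input distribution meets
the cost constraint. For achievability, let the relay first replace
$Y_1$ by $q(Y_1)$, which is again a function of $(X,Y)$. Repeat
Section~\ref{sec:proof}, reading the sum over $v$ as an integral,
giving each block the budget $kP$, and padding with a symbol of cost at
most $P$. The law of large numbers applies because $H(q(Y_1)|Y)$ is
finite. We obtain
\[
C(R_0)\ge\min\{I(X;Y)+R_0,\; I(X;Y,q(Y_1))\},
\]
and it remains to take the supremum over $q$ and $X$.
\end{proof}

In the example of Section~\ref{sec:intro}, a Gaussian input maximizes
$I(X;Y)$, and it makes $I(X;Y,Y_1)$ infinite because $X=(Y+Y_1)/2$.
Thus $C(R_0)=C(0)+R_0$ for every real $R_0\ge0$.

\section{Discussion: Description vs.\@ Extraction}
\label{sec:discuss}

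For i.i.d.\ inputs, the identity in \eqref{eq:reduction} accounts
exactly for what a relay function loses:
\[
k\bigl(I(X;Y)+R_0\bigr)-I(X^k;Y^k,J)
=\bigl(kR_0-H(J)\bigr)+I(J;Y^k).
\]
The first term on the right measures how far $J$ is from uniform, and
the second how much of it the receiver already knows. The mutual
information per transmission rises by the full $R_0$ if and only if
both are $o(k)$. These are the conditions for $J$ to be a secret key
extracted from $Y_1^k$~\cite{Ahlswede--Csiszar1993}, with the receiver
in the role of the eavesdropper.

This explains why relays as different as hashing and compression can
both be optimal. Take the binary example of~\cite{Cover--Kim2006}, in
which $Y=X\oplus S$ and the relay observes the noise
$S\sim\mathrm{Bern}(p)$. With uniform inputs, $Y^k$ is independent of
$S^k$, so any partition of the noise sequences into at most $2^{kR_0}$
cells achieves the rate
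\[
1-H(p)+\frac1kH(J).
\]
Only the probabilities of the cells appear here. It makes no difference
whether they are scattered like random bins or clustered like Hamming
spheres.

The relay's block length $k$ is also independent of the length of the
code. Let $\sigma^2$ be the variance of $\log p(Y_1|Y)$. Then
\[
E\bigl|-\log p(Y_1^k|Y^k)-kH(Y_1|Y)\bigr|\le\sigma\sqrt k
\quad\text{and}\quad \log L\ge kR_0-1.
\]
By \eqref{eq:jensen}, for finite alphabets and an optimal $p(x)$, one
fixed function of $k$ symbols therefore supports every rate below
$C(R_0)-\sigma/\sqrt k-2/k$, however small the error probability is
required to be.

\section{Concluding Remarks}

When the relay output is a function of the input and the receiver
output, whatever the receiver cannot predict about the relay's message
is information about the input. The relay can make its message
unpredictable up to the rate of its link or the conditional entropy of
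its observation, whichever is smaller. These two limits are the two
terms of the Cover--Kim formula, and the rest is point-to-point coding.

\end{document}
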